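\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Elementary bilinear estimates for the Zakharov system]{An Elementary Proof of Bilinear Estimates and Application to the Zakharov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of local well-posedness for the Zakharov system in $L^2\times H^{-1/2}\times H^{-3/2}$ in dimension two, and in $H^s\times H^{s-1/2}\times H^{s-3/2}$, $s>0$, in dimension three. These results are due to Bejenaru-Herr-Holmer-Tataru and Bejenaru-Herr, and were revisited by Hu-Tu-Zhou. Both dimensions are treated at once. The bilinear estimates come from the Cauchy-Schwarz inequality and an integral over the unit sphere, with no Strichartz estimate, no Loomis-Whitney inequality and no dyadic decomposition in frequency or angle. We also show that the auxiliary norms in the formulation of Hu-Tu-Zhou have to be replaced, because Lipschitz dependence fails in those norms.
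\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a quadratic dispersive equation is solved by iteration in Bourgain spaces \cite{Bo,KPV}, the iteration is routine and the difficulty lies in a bilinear estimate. This paper gives an elementary proof of that estimate for the Zakharov system
\begin{equation}\label{Z}
\begin{cases}
i\partial_tE+\Delta E=nE,\\
\partial_t^2n-\Delta n=\Delta|E|^2,\\
(E,n,\partial_tn)|_{t=0}=(E_0,n_0,n_1)\in H^s(\R^d)\times H^l(\R^d)\times H^{l-1}(\R^d).
\end{cases}
\end{equation}
Here $E$ is complex-valued and $n$ is real-valued. The system describes Langmuir waves \cite{Za}. It conserves mass and energy, but neither law is needed below.

Bourgain-Colliander \cite{BC} treated \eqref{Z} in the energy space, and Ginibre-Tsutsumi-Velo \cite{GTV} reached $(s,l)=(1/2,0)$ for $d=2,3$. Bejenaru-Herr-Holmer-Tataru \cite{BHHT} obtained $(s,l)=(0,-1/2)$ for $d=2$, and Bejenaru-Herr \cite{BH} obtained $s>0$, $l=s-1/2$ for $d=3$. Their proofs combine dyadic and angular decompositions and bilinear Strichartz estimates with nonlinear Loomis-Whitney inequalities (see \cite{BCW,BHT}). An appendix to \cite{BHHT} gives an alternative proof of its transversal estimate by geometry and orthogonality. Other ranges of $(s,l)$ are studied in \cite{CW,Sa}, and dimensions $d\ge4$ in \cite{CHN}. Recently Hu-Tu-Zhou \cite{HTZ} proposed an approach to the results of \cite{BHHT,BH} through a div-curl lemma and Strichartz estimates in mixed spatial norms.

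We prove these results in the following form. The Bourgain spaces $X^{s,b}_T$ are recalled in Section \ref{spaces}.

\begin{theorem}\label{main}
Assume that
\begin{enumerate}
\item $d=2$, $s=0$, $l=-1/2$, or
\item $d=3$, $s>0$, $l=s-1/2$.
\end{enumerate}
There is $b>1/2$, and for every $M>0$ there is $T=T(M)>0$, such that for all data of norm at most $M$ the system \eqref{Z} has a unique solution with
\begin{equation}\label{class}
\begin{gathered}
E\in C([0,T];H^s)\cap X^{s,b}_T,\\
n\in C([0,T];H^l),\qquad \partial_tn\in C([0,T];H^{l-1}),\\
nE\in X^{s,b-1}_T.
\end{gathered}
\end{equation}
The data-to-solution map is Lipschitz from this ball into the class \eqref{class}.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HTZ} with one change. There, two mixed-norm spaces $S_1(T)$ and $N_1(T)$ stand in place of $X^{s,b}_T$ and $X^{s,b-1}_T$. That class cannot be kept. Section \ref{aux} shows that the asserted Lipschitz dependence of $nE$ in $N_1(T)$ is false in both cases of the theorem, and that the one of $E$ in $S_1(T)$ is false for $d=2$. We therefore state uniqueness in Bourgain spaces, as in \cite{BHHT,BH}, and make no uniqueness claim in the class of \cite{HTZ}. Section \ref{aux} is not used in the proof of Theorem \ref{main}.
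\end{remark}

The idea is as follows. Two Schr\"odinger frequencies which interact with a wave of direction $\omega$ have the same component $\eta$ orthogonal to $\omega$, and the resonance function does not depend on $\eta$. Cauchy-Schwarz in $\eta$ therefore separates the two Schr\"odinger factors and leaves an integral over $\omega$. If $\eta$ is first restricted to an orthant, this integral is controlled by one derivative along meridians. This replaces the Loomis-Whitney inequality.

Pairing $L^2$ norms over hyperplanes is an old device. It underlies the bilinear estimates of Ozawa-Tsutsumi \cite{OT} and Planchon-Vega \cite{PV} (see also \cite{BBJP}), and it appears in \cite{HTZ} for finitely many fixed directions. The volume count in Case 3 of Section \ref{tri} is also of a standard kind \cite{KPV,BHHT}. What appears to be new is the use of this pairing, with the restriction to an orthant, for the transversal interactions.

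We use the first-order reduction of \cite{GTV,BHHT}. Let $\Lambda=(-\Delta)^{1/2}$, $D=(1-\Delta)^{1/2}$ and $v=n+iD^{-1}\partial_tn$. Then $n=\Re v$, $\partial_tn=D\Im v$, and \eqref{Z} is equivalent to
\begin{equation}\label{red}
\begin{cases}
i\partial_tE+\Delta E=(\Re v)E,\\
i\partial_tv-\Lambda v=D^{-1}\Lambda^2|E|^2+Qv,\\
(E,v)|_{t=0}=(E_0,v_0)\in H^s\times H^l.
\end{cases}
\end{equation}
The real-linear operator $Qv=(D-\Lambda)v-D^{-1}\Re v$ is bounded on $H^l$. Theorem \ref{main} will follow from the next proposition, whose spaces are also defined in Section \ref{spaces}.

\begin{proposition}\label{bil}
In both cases of Theorem \ref{main} there is $\beta\in(0,1/2)$ such that
\begin{align}
\|(\Re v)E\|_{X^{s,-\beta}}&\lesssim\|v\|_{Y^{l,\beta}}\|E\|_{X^{s,\beta}},\label{b1}\\
\|E\overline{E'}\|_{Y^{l+1,-\beta}}&\lesssim\|E\|_{X^{s,\beta}}\|E'\|_{X^{s,\beta}}.\label{b2}
\end{align}
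\end{proposition}

\section{Preliminaries}

Throughout, $d\in\{2,3\}$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. The space-time Fourier transform of $u$ is $\widetilde u(\tau,\xi)$. Constants in $\lesssim$ may depend on the fixed exponents.

\subsection{Decomposition along the wave direction}

For $\xi_1\ne\xi_2$ in $\R^d$ put $\xi_3=\xi_1-\xi_2$ and write
\[
\xi_3=\rho\omega,\qquad \xi_1=a_1\omega+\eta,\qquad \xi_2=a_2\omega+\eta,
\]
where $\omega\in\Sp^{d-1}$, $\eta\perp\omega$ and $\rho=a_1-a_2>0$. Polar coordinates for $\xi_3$ and orthogonal coordinates for $\xi_2$ give
\begin{equation}\label{jac}
d\xi_1\,d\xi_2=\rho^{d-1}\,d\eta\,da_1\,da_2\,d\omega .
\end{equation}
The resonance function is
\begin{equation}\label{Phi}
\Phi:=|\xi_1|^2-|\xi_2|^2-|\xi_3|=\rho\,(a_1+a_2-1).
\end{equation}
We also use the size of a spherical cap: for $z\in\R^d$ and $R>0$,
\begin{equation}\label{cap}
\big|\{e\in\Sp^{d-1}:\dist(z,\R e)\le 3R\}\big|\lesssim\Big(\frac R{R+|z|}\Big)^{d-1}.
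\end{equation}

\subsection{Iteration spaces}\label{spaces}

Define
\[
\|u\|_{X^{s,b}}=\|\la\xi\ra^s\la\tau+|\xi|^2\ra^b\,\widetilde u\|_{L^2},\qquad
\|v\|_{Y^{l,b}}=\|\la\xi\ra^l\la\tau+|\xi|\ra^b\,\widetilde v\|_{L^2}.
\]
The spaces $X^{s,b}_T$ and $Y^{l,b}_T$ consist of restrictions to $(0,T)\times\R^d$, with the quotient norms. For $b>1/2$ they embed in $C([0,T];H^s)$ and $C([0,T];H^l)$. The only result we quote is the standard linear estimate.

\begin{lemma}[{\cite[Section 2, Lemma 2.1]{GTV}}]\label{lin}
Let $\beta\ge0$, $1/2<b<1-\beta$ and $0<T\le1$. The solution of $i\partial_tu+\Delta u=F$, $u(0)=u_0$, satisfies
\[
\|u\|_{X^{s,b}_T}\lesssim\|u_0\|_{H^s}+T^{1-b-\beta}\|F\|_{X^{s,-\beta}_T}.
\]
The same holds for $i\partial_t-\Lambda$ with the spaces $Y$ in place of $X$.
\end{lemma}

\section{Separation Lemma and Trilinear Estimate}\label{tri}

Fix $L_1,L_2,L_3\ge1$ and put
\[
L=\max_jL_j,\qquad R=10L^{1/2}.
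\]
Let $f_j(\xi,\sigma)\ge0$, $j=1,2,3$, have norm one in $L^2(\R^d\times\R)$ and vanish for $|\sigma|>L_j$. For a set $\Omega$ of pairs $(\xi_1,\xi_2)$ define
\begin{equation}\label{I}
I(\Omega)=\int_\Omega\int_{\R^2}\rho^{1/2}f_1(\xi_1,\sigma_1)f_2(\xi_2,\sigma_2)f_3(\xi_3,\sigma_3)\,d\sigma_1d\sigma_2\,d\xi_1d\xi_2,
\end{equation}
where $\sigma_3=\sigma_1-\sigma_2-\Phi$. The integrand vanishes unless $|\Phi|\le3L$, so only such pairs need be considered. For them, \eqref{Phi} gives
\begin{equation}\label{geo}
\rho>R\quad\Longrightarrow\quad |a_1+a_2|\le1+\frac{3L}R\le\frac R5,\qquad a_1\ge\frac{2\rho}5,\qquad -a_2\ge\frac{2\rho}5 .
\end{equation}

\begin{lemma}[Separation lemma]\label{sep}
Let $\Omega$ be defined by conditions $(\omega,a_1,a_2)\in A$ and $\eta\in B$, where $A\subset\{a_1>a_2\}$ and $B\subset\R^d$ are Borel sets. Given $\zeta_1,\zeta_2\in\R^d$ and an interval $J$ of length $2L_3$, put $p=\zeta_1+\zeta_2$ and $q=\zeta_1-\zeta_2$. Let $\Sigma$ be the set of $\omega\in\Sp^{d-1}$ for which, writing $\zeta_j=a_j\omega+\eta_j$ with $\eta_j\perp\omega$,
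\[
(\omega,a_1,a_2)\in A,\qquad \eta_1,\eta_2\in B,\qquad G(\omega):=(\omega\cdot q)(\omega\cdot p-1)\in J.
\]
Then
\[
I(\Omega)\lesssim(KL_1L_2)^{1/2},\qquad\text{where}\quad K:=\sup_{\zeta_1,\zeta_2,J}\int_\Sigma(\omega\cdot q)^{d-1}d\omega .
\]
\end{lemma}

\begin{proof}
Fix $\sigma_1,\sigma_2$. Put $g_j=f_j(\cdot,\sigma_j)$, $c=\sigma_1-\sigma_2$ and $J=[c-L_3,c+L_3]$. By \eqref{jac}, the integral over $\Omega$ equals
\[
I'=\int_A\rho^{d-\frac12}f_3(\rho\omega,c-\Phi)\,h\,da_1da_2d\omega,\qquad
h=\int_{B\cap\omega^\perp}g_1(a_1\omega+\eta)\,g_2(a_2\omega+\eta)\,d\eta .
\]
The change of variables $(a_1,a_2)\mapsto(\rho,\Phi)$ has Jacobian $2\rho$, so
\[
\int\rho^d f_3(\rho\omega,c-\Phi)^2\,da_1da_2d\omega=\tfrac12 .
\]
Hence Cauchy-Schwarz gives $(I')^2\le\int_A\rho^{d-1}\mathbf 1_J(\Phi)\,h^2\,da_1da_2d\omega$. By Cauchy-Schwarz again,
\[
h^2\le\int_{B\cap\omega^\perp}g_1(a_1\omega+\eta_1)^2\,d\eta_1\int_{B\cap\omega^\perp}g_2(a_2\omega+\eta_2)^2\,d\eta_2 .
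\]
For fixed $\omega$, take $\zeta_j=a_j\omega+\eta_j$ as variables. Then $d\zeta_j=da_j\,d\eta_j$, $\rho=\omega\cdot q$ and $\Phi=G(\omega)$. Integrating in $\omega$ first, we get
\[
(I')^2\le\iint g_1(\zeta_1)^2g_2(\zeta_2)^2\int_\Sigma(\omega\cdot q)^{d-1}d\omega\,d\zeta_1d\zeta_2\le K\|g_1\|_{L^2}^2\|g_2\|_{L^2}^2 .
\]
Finally, $\int\|f_j(\cdot,\sigma_j)\|_{L^2}\,d\sigma_j\le(2L_j)^{1/2}$ for $j=1,2$.
\end{proof}

\begin{theorem}[Trilinear estimate]\label{key}
We have
\[
I(\{|\xi_1|\ge1,\ |\xi_2|\ge1\})\lesssim R^{\frac{d-3}2}(L_1L_2L_3)^{1/2}.
\]
\end{theorem}

\begin{proof}
In Cases 1 and 2 it suffices, by Lemma \ref{sep}, to show that $K\lesssim R^{d-3}L_3$.

\smallskip
\emph{Case 1: $\rho>R$ and $|\eta|>R$.} By \eqref{geo}, this region is covered by the $2^d$ sets with
\[
A=\{\rho>R,\ |a_1+a_2|\le R/5\},\qquad B=\{\eta\in O:|\eta|>R\},
\]
where $O$ is a closed orthant of $\R^d$. Suppose $\Sigma$ is not empty. For $\omega\in\Sigma$, the components of $p$ and $q$ orthogonal to $\omega$ are $p_\perp=\eta_1+\eta_2$ and $q_\perp=\eta_1-\eta_2$. The orthant ensures $\eta_1\cdot\eta_2\ge0$, so on $\Sigma$
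\begin{equation}\label{onS}
|q_\perp|\le|p_\perp|,\qquad |p_\perp|>R,\qquad |\omega\cdot p|\le R/5,\qquad \omega\cdot q>R .
\end{equation}
Use spherical coordinates with pole $p/|p|$:
\[
\omega=\cos\theta\,\frac p{|p|}+\sin\theta\,\nu,\qquad 0<\theta<\pi,\quad \nu\perp p,\quad |\nu|=1 .
\]
Here $d\omega\le d\theta\,d\nu$, and $|\cos\theta|\le1/5$ on $\Sigma$. We have $\partial_\theta(\omega\cdot p)=-|p|\sin\theta=-|p_\perp|$. Since $\partial_\theta\omega$ is a unit vector orthogonal to $\omega$, we also have $|\partial_\theta(\omega\cdot q)|\le|q_\perp|$. By \eqref{onS} and $R\ge10$, it follows that on $\Sigma$
\[
|\partial_\theta G|\ge\big(\omega\cdot q-|\omega\cdot p-1|\big)|p_\perp|\ge\tfrac12(\omega\cdot q)\,|p| .
\]
For fixed $\nu$, $G$ is a trigonometric polynomial in $\theta$ of degree at most two. Unless it is constant, it takes each value at most four times. Hence
\begin{equation}\label{mer}
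\int_0^\pi\mathbf 1_\Sigma\,(\omega\cdot q)\,d\theta\le\frac2{|p|}\int_0^\pi\mathbf 1_J(G)\,|\partial_\theta G|\,d\theta\le\frac{16L_3}{|p|}.
\end{equation}

If $d=2$, then $\nu$ takes two values. Since $|p|>R$, we get $K\lesssim L_3/R$.

If $d=3$, then \eqref{onS} gives $\big|\omega-q/|q|\big|\le\sqrt2\,|q_\perp|/|q|\le\sqrt2\,|p|/|q|$ on $\Sigma$. The map $\omega\mapsto\nu$ is Lipschitz on the zone $|\cos\theta|\le1/5$, so $\nu$ is confined to an arc of length $\lesssim|p|/|q|$. Bounding the extra factor $\omega\cdot q$ by $|q|$ and using \eqref{mer}, we get
\[
\int_\Sigma(\omega\cdot q)^2d\omega\lesssim|q|\cdot\frac{|p|}{|q|}\cdot\frac{L_3}{|p|}=L_3 .
\]

\smallskip
\emph{Case 2: $\min(\rho,|\eta|)\le R$ and $L=L_3$.} Now $R^{d-1}=100R^{d-3}L_3$, so we need $K\lesssim R^{d-1}$. For $A=\{0<\rho\le R\}$ and $B=\R^d$ this is immediate. For $A=\{\rho>0\}$ and $B=\{|\eta|\le R\}$, we have $\dist(q,\R\omega)=|\eta_1-\eta_2|\le2R$ on $\Sigma$. The bound then follows from \eqref{cap} and $\omega\cdot q\le|q|$.

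\smallskip
\emph{Case 3: $\min(\rho,|\eta|)\le R$ and $L\in\{L_1,L_2\}$.} Suppose $L=L_2$, and call the region $\Omega$. The product $f_1f_3$ has $L^2$ norm one in the variables $(\xi_1,\xi_2,\sigma_1,\sigma_2)$. Apply Cauchy-Schwarz to this product and the remaining factors, and note that $|\sigma_3|\le L_3$ confines $\Phi$ to an interval. This gives
\[
I(\Omega)^2\le2L_1\sup_{\xi_2,J}\int_U\rho\,d\xi_1,\qquad
U=\{\xi_1:(\xi_1,\xi_2)\in\Omega,\ |\Phi|\le3L,\ \Phi\in J\},
\]
where $J$ runs over intervals of length $2L_3$. Put $\mu=R+|\xi_2|$. We claim that on $U$
\begin{equation}\label{tube}
\rho+|\xi_1|\lesssim\mu,\qquad \dist(\xi_2,\R\xi_1)\le3R .
\end{equation}
This is clear if $\rho\le R$. If $\rho>R$, then $|\eta|\le R$, and \eqref{geo} gives
\[
|\xi_2|\ge\frac{2\rho}5,\qquad \Big|\xi_2-\frac{a_2}{a_1}\xi_1\Big|=\frac\rho{a_1}|\eta|\le3R ,
\]
which proves the claim.

Write $\xi_1=re$ with $r\ge1$ and $e\in\Sp^{d-1}$. Along each ray, $\partial_r\Phi\ge2r-1\ge r$, so $\int_1^\infty\mathbf 1_J(\Phi)\,r\,dr\le2L_3$. By \eqref{tube} and \eqref{cap},
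\[
\int_U\rho\,d\xi_1\lesssim\mu^{d-1}\Big(\frac R\mu\Big)^{d-1}L_3=R^{d-1}L_3 .
\]
Thus $I(\Omega)^2\lesssim R^{d-1}L_1L_3=100R^{d-3}L_1L_2L_3$. If $L=L_1$, exchange the indices $1$ and $2$. The only change is that $\partial_r\Phi\le-r$.
\end{proof}

\section{Proofs of Proposition \ref{bil} and Theorem \ref{main}}

\subsection{The bilinear estimates}

Put
\[
N=\min_{j}|\xi_j|,\qquad W=\la\xi_3\ra^{1/2}\la N\ra^{-s},\qquad \gamma=\min\Big\{\frac s6+\frac{3-d}2,\ \frac14\Big\}.
\]
The hypotheses on $(d,s)$ ensure that $\gamma>0$. Let $I_W(f_1,f_2,f_3)$ be the integral \eqref{I} over all pairs, with $W$ in place of $\rho^{1/2}$. For $f_j$ as in Section \ref{tri}, we claim that
\begin{equation}\label{gain}
I_W(f_1,f_2,f_3)\lesssim R^{-\gamma}(L_1L_2L_3)^{1/2}.
\end{equation}

Where $N\ge R^{1/6}$, we have $W\lesssim R^{-s/6}\rho^{1/2}$, and Theorem \ref{key} applies.

Where $N<R^{1/6}$, \eqref{geo} forces $\rho\le R$, so $W\lesssim R^{1/2}$. Use Young's inequality $L^1*L^2\subset L^2$ twice. First use it in the variables $\sigma_j$, putting the $L^1$ norm on the factor with the smallest $L_j$. Then use it in the variables $\xi_j$, putting the $L^1$ norm on a factor with $|\xi_j|<R^{1/6}$. The contribution of this region is at most a constant times
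\[
R^{1/2}\,(\min_jL_j)^{1/2}\,R^{d/12}\lesssim R^{-1/4}(L_1L_2L_3)^{1/2}.
\]
This proves \eqref{gain}.

Now $R^{-\gamma}\le(L_1L_2L_3)^{-\gamma/6}$. Set $\beta=\frac12-\frac\gamma{12}$. Splitting arbitrary functions $F_j\ge0$ into dyadic pieces $\la\sigma\ra\sim L_j$ and summing three geometric series, we obtain
\begin{equation}\label{sum}
I_W(F_1,F_2,F_3)\lesssim\prod_{j=1}^3\|\la\sigma\ra^\beta F_j\|_{L^2}.
\end{equation}

Suppose one of $s_1,s_2,s_3$ equals $-s$ and the other two equal $s$. Each $\la\xi_j\ra$ is at most twice the larger of the other two, so
\[
\la\xi_1\ra^{-s_1}\la\xi_2\ra^{-s_2}\la\xi_3\ra^{\frac12-s_3}\lesssim W .
\]
For Schwartz functions $u_1,u_2,v$, apply \eqref{sum} to
\begin{gather*}
F_j(\xi,\sigma)=\la\xi\ra^{s_j}\,|\widetilde{u_j}(\sigma-|\xi|^2,\xi)|\quad(j=1,2),\\
F_3(\xi,\sigma)=\la\xi\ra^{s_3-\frac12}\,|\widetilde v(\sigma-|\xi|,\xi)| .
\end{gather*}
In these variables the relation $\tau_3=\tau_1-\tau_2$ reads $\sigma_3=\sigma_1-\sigma_2-\Phi$. Plancherel's theorem therefore gives
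\[
\Big|\int\overline{u_1}\,u_2\,v\,dx\,dt\Big|\lesssim\|u_1\|_{X^{s_1,\beta}}\|u_2\|_{X^{s_2,\beta}}\|v\|_{Y^{s_3-1/2,\beta}} .
\]
By duality, the choices $s_1=-s$ and $s_2=-s$ bound $vE$ and $\overline vE$ in $X^{s,-\beta}$, which gives \eqref{b1}. The choice $s_3=-s$ gives \eqref{b2}. Proposition \ref{bil} follows by density. \qed

\smallskip
As usual, the product in \eqref{b1} is defined by continuous extension. It is the limit of the products obtained by mollifying $v$ in $x$, so it is local in time. Hence \eqref{b1} and \eqref{b2} also hold for the restricted spaces, uniformly in $T$.

\subsection{The iteration}\label{iter}

Fix $b\in(1/2,1-\beta)$ and put $\kappa=1-b-\beta>0$ and $Z_T=X^{s,b}_T\times Y^{l,b}_T$, where $T\le1$. Note that
\begin{equation}\label{Q}
\|Qv\|_{Y^{l,-\beta}_T}\lesssim\|v\|_{L^2(0,T;H^l)}\le\|v\|_{Y^{l,b}_T}.
\end{equation}
Suppose $(E,n)$ satisfies the first two lines of \eqref{class} and the wave equation in \eqref{Z}. Then $v\in Y^{l,b}_T$ by \eqref{b2}, the first inequality in \eqref{Q}, and Lemma \ref{lin}. So $nE$ is defined by \eqref{b1}, and it lies in $X^{s,-\beta}_T\subset X^{s,b-1}_T$. Solutions of \eqref{Z} in the class \eqref{class} thus correspond exactly to solutions of \eqref{red} in $Z_T$.

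For $z=(E,v)\in Z_T$ and $z_0=(E_0,v_0)$, let $\Gamma_{z_0}z$ solve the linear equations with data $z_0$ and with the right-hand sides of \eqref{red} evaluated at $z$. Lemma \ref{lin}, Proposition \ref{bil} and \eqref{Q} give
\begin{equation}\label{contr}
\begin{aligned}
\|\Gamma_{z_0}z-\Gamma_{z_0'}z'\|_{Z_T}\le{}&C\|z_0-z_0'\|_{H^s\times H^l}\\
&+CT^\kappa\big(1+\|z\|_{Z_T}+\|z'\|_{Z_T}\big)\|z-z'\|_{Z_T}.
\end{aligned}
\end{equation}
Choose $T$ with $CT^\kappa(1+4CM)\le1/2$. Since $\Gamma_00=0$, for $\|z_0\|_{H^s\times H^l}\le M$ the map $\Gamma_{z_0}$ is a contraction of the closed ball of radius $2CM$ in $Z_T$. Its fixed point is the required solution.

\subsection{Uniqueness and Lipschitz continuity}

Let two solutions in $Z_T$ have the same data, and let $[0,t_0]$ be the largest interval on which they agree. Suppose $t_0<T$, and apply \eqref{contr} on $[t_0,t_0+\delta]$. The norms of the solutions on this interval do not exceed their norms on $[0,T]$. For small $\delta$ the solutions therefore agree there too, a contradiction.

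For the fixed points $z,z'$ with data $z_0,z_0'$, \eqref{contr} gives
\[
\|z-z'\|_{Z_T}\le2C\|z_0-z_0'\|_{H^s\times H^l}.
\]
Together with \eqref{b1}, this is Lipschitz dependence in all the norms of \eqref{class}. Theorem \ref{main} is proved. \qed

\section{The Spaces \texorpdfstring{$S_1(T)$ and $N_1(T)$}{S1(T) and N1(T)}}\label{aux}

Let $P_\lambda$ be the dyadic Littlewood-Paley projections, and write $x=(x_1,y)$. Put $k=4$ if $d=2$ and $k=2$ if $d=3$, with dual exponent $k'$. The squares of the norms of $S_1(T)$ and $N_1(T)$ in \cite{HTZ} are sums, over finitely many directions of the $x_1$-axis, of
\[
\sum_{\lambda\ge1}\|P_\lambda u\|^2_{L^k_tL^2_{x_1}L^\infty_y}\qquad\text{and}\qquad\sum_{\lambda\ge1}\lambda^{4s}\|P_\lambda u\|^2_{L^{k'}_tL^2_{x_1}L^1_y},
\]
respectively. We need only one of these directions.

The solutions in \cite{HTZ} are limits of the Picard iterates for \eqref{red} with $D$ replaced by $\Lambda$ and $Q=0$. For the data used below, the argument of Section \ref{iter} applies to those iterates without change, and their limit lies in \eqref{class}. So the next proposition concerns the same solutions.

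\begin{proposition}\label{false}
Let $M>0$ and $0<T\le T(M)$. On the ball of data of radius $M$:
\begin{enumerate}
\item in both cases of Theorem \ref{main}, the map from the data to $nE$ is not Lipschitz into $N_1(T)$;
\item for $d=2$, the map from the data to $E$ is not Lipschitz into $S_1(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\phi\ne0$ be a real Schwartz function with Fourier support in the unit ball. For large $\lambda$ put
\[
w=e^{it\Delta}\phi,\qquad m=\Re\,e^{-it\Lambda}(e^{i\lambda x_1}\phi),\qquad \alpha=\lambda^{-l-1/4}.
\]
Let $(E,n)$ be the solution with data $(\varepsilon\phi,\alpha m(0),\alpha\partial_tm(0))$. The wave data have norm $O(\lambda^{-1/4})$, and for $\varepsilon=0$ the solution is $(0,\alpha m)$. The Lipschitz bound in $Z_T$, \eqref{b1} and Lemma \ref{lin} give
\[
\|(n-\alpha m)E\|_{X^{s,-\beta}_T}\lesssim\varepsilon^2,\qquad
\|E-\varepsilon w\|_{L^\infty_tL^2_x}\lesssim\varepsilon(\varepsilon+\lambda^{-1/4}).
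\]
Fix a nonzero $\chi\in C_c^\infty(0,T)$ with $\chi\ge0$, and test against $g=\chi(t)\,m\,\overline w$. Since $|m|\lesssim1$,
\begin{equation}\label{test}
\liminf_{\varepsilon\to0^+}\frac1\varepsilon\Big|\int nE\,g\Big|\ge\alpha\Big(\int\chi m^2|w|^2-C\lambda^{-1/4}\Big).
\end{equation}
For $|\xi|\le1$ we have $|\lambda e_1+\xi|=\lambda+\xi\cdot e_1+O(\lambda^{-1})$. Therefore
\[
m=\cos(\lambda(x_1-t))\,\phi(x-te_1)+O(\lambda^{-1})
\]
uniformly on $[0,T]\times\R^d$. As $\lambda\to\infty$, the integral on the right of \eqref{test} tends to $\frac12\int\chi\,\phi(x-te_1)^2|w|^2$. This is positive, because $\phi$ and $w$ are nonzero and analytic in $x$.

On the other hand, $g$ has spatial frequencies of size $\lambda$, and $|g|\lesssim|w|$. H\"older's inequality gives $|\int nE\,g|\lesssim\lambda^{-2s}\|nE\|_{N_1(T)}$. Since $nE=0$ for $\varepsilon=0$, a Lipschitz constant would have to be $\gtrsim\lambda^{2s}\alpha=\lambda^{s+1/4}$ for all large $\lambda$.

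(2) Suppose the map is Lipschitz. Let $f$ be a Schwartz function with compact Fourier support. For data $(\varepsilon f,0,0)$ we have $E/\varepsilon\to e^{it\Delta}f$ in $L^\infty_tL^2_x$ as $\varepsilon\to0$. Fatou's lemma then gives $\|e^{it\Delta}f\|_{S_1(T)}\lesssim\|f\|_{L^2}$. Multiplying $f$ by $e^{i\lambda x_1}$ with $\lambda$ large moves its spectrum into boundedly many dyadic annuli, and only translates $|e^{it\Delta}f|$ in $x_1$. Hence
\begin{equation}\label{str}
\|e^{it\Delta}f\|_{L^4_tL^2_{x_1}L^\infty_y}\lesssim\|f\|_{L^2}.
\end{equation}

Let $\psi$ be a Schwartz function on $\R$ with Fourier support in $[-1,1]$ and $|\psi|\ge2$ on $[-1,1]$. With $z=x_1+y$, take
\[
f=\psi(x_1-y)\,\psi(\delta z)\sum_{j=1}^{\ell}e^{i10^jz},\qquad \|f\|_{L^2}\sim(\ell/\delta)^{1/2}.
\]
For fixed $\ell$ and $\delta\to0$, uniformly on $[0,T]\times\R^2$,
\[
e^{it\Delta}f=(e^{2it\partial^2}\psi)(x_1-y)\Big(\psi(\delta z)\sum_{j=1}^\ell e^{i(10^jz-2\cdot100^jt)}+o(1)\Big).
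\]
The first factor has modulus at least $1$ for $|x_1-y|\le1$ and $t\le t_0$, where $t_0>0$ depends only on $\psi$.

For any phases $\theta_j$, every interval of length $2$ contains a point $z$ with $\cos(10^jz+\theta_j)\ge1/2$ for all $j\le\ell$. To find it, choose nested intervals of lengths $\frac{2\pi}3 10^{-j}$. Thus, for small $\delta$, we have $\sup_y|e^{it\Delta}f|\gtrsim\ell$ whenever $t\le\min(t_0,T)$ and $|x_1|\le1/(4\delta)$. Now \eqref{str} gives $\ell\lesssim\ell^{1/2}$, which is false for large $\ell$.
\end{proof}

\begin{remark}
Since $b>1/2$, Fourier inversion in time gives $E=\int e^{it\sigma}e^{it\Delta}f_\sigma\,d\sigma$ with $\int\|f_\sigma\|_{H^s}d\sigma\lesssim\|E\|_{X^{s,b}_T}$. So $E$ inherits, with Lipschitz dependence, every mixed-norm bound that holds for free solutions. For $d=3$, Lipschitz dependence of $E$ in $S_1(T)$ is therefore equivalent to the linear estimate $\|e^{it\Delta}f\|_{S_1(T)}\lesssim\|f\|_{H^s}$; the converse follows as in the proof of (2).

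This estimate holds for $s\ge1$ by Bernstein's inequality. For $0<s<1$ we neither prove nor disprove it. Its derivation in \cite{HTZ} uses the kernel bound of Lemma 3.1 there. At unit frequency that bound fails for $|x_1|\sim t\gg1$, where the kernel has size $t^{-d/2}$ rather than $t^{-d}$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BH} I. Bejenaru and S. Herr, Convolutions of singular measures and applications to the Zakharov system, \emph{J. Funct. Anal.} 261 (2011), 478--506.
\bibitem{BHHT} I. Bejenaru, S. Herr, J. Holmer and D. Tataru, On the 2D Zakharov system with $L^2$ Schr\"odinger data, \emph{Nonlinearity} 22 (2009), 1063--1089.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, A convolution estimate for two-dimensional hypersurfaces, \emph{Rev. Mat. Iberoam.} 26 (2010), 707--728.
\bibitem{BBJP} J. Bennett, N. Bez, C. Jeavons and N. Pattakos, On sharp bilinear Strichartz estimates of Ozawa-Tsutsumi type, arXiv:1404.2466.
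\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, A non-linear generalisation of the Loomis-Whitney inequality and applications, \emph{Math. Res. Lett.} 12 (2005), 443--457.
\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II, \emph{Geom. Funct. Anal.} 3 (1993), 107--156, 209--262.
\bibitem{BC} J. Bourgain and J. Colliander, On wellposedness of the Zakharov system, \emph{Int. Math. Res. Not.} (1996), no. 11, 515--546.
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, The Zakharov system in dimension $d\ge4$, \emph{J. Eur. Math. Soc.} 25 (2023), 3177--3228.
\bibitem{CW} Z. Chen and S. Wu, Local well-posedness for the Zakharov system in dimension $d=2,3$, arXiv:2103.15347.
\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, On the Cauchy problem for the Zakharov system, \emph{J. Funct. Anal.} 151 (1997), 384--436.
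\bibitem{HTZ} X. Hu, L. Tu and Y. Zhou, Physical space proof of bilinear estimates and applications to nonlinear dispersive equations (II), arXiv:2507.01317, version of July 2025.
\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, A bilinear estimate with applications to the KdV equation, \emph{J. Amer. Math. Soc.} 9 (1996), 573--603.
\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, \emph{Differential Integral Equations} 11 (1998), 201--222.
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 42 (2009), 261--290.
\bibitem{Sa} A. Sanwal, Local well-posedness for the Zakharov system in dimension $d\le3$, arXiv:2103.09259.
\bibitem{Za} V. E. Zakharov, Collapse of Langmuir waves, \emph{Sov. Phys. JETP} 35 (1972), 908--914.
\end{thebibliography}
\end{document}
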